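\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Symbols for the Schwartz space via the quotient rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galbis and Jord\'a characterized the smooth functions $\varphi$ for which $f\mapsto f\circ\varphi$ maps the Schwartz space into itself. We give a short elementary proof of their theorem. The quotient rule reduces it to a statement without derivatives, which is settled by one series of Gaussians. We also give short proofs that these operators are not compact and of the growth conditions imposed by a closed range.
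\end{abstract}

\section{Introduction.}

The first question about a composition operator $C_\varphi:f\mapsto f\circ\varphi$ on a function space is for which $\varphi$ it is defined. For the Schwartz space $S(\R)$ the answer is due to Galbis and Jord\'a \cite[Theorem 2.3]{gj}: the variable $x$ and each derivative of $\varphi$ must be bounded by a power of $2+|\varphi|$. This is the basic theorem of their paper, and later work on the dynamics and spectra of these operators starts from it (see for instance \cite{fgj}).

The original proof begins by showing that $|\varphi(x)|\to\infty$ as $|x|\to\infty$. Then, once for each of the two conditions, it extracts a sequence on which the values of $\varphi$ are separated and builds a series of disjointly supported bump functions. The shortest proof we know is that of Debrouwere and Neyt \cite{dn}, which covers a whole class of weighted spaces. They obtain a norm inequality from the closed graph theorem for Fr\'echet spaces and test it on translates of bump functions. In both proofs the derivatives of the bump at its centre are prescribed, so that Fa\`a di Bruno's formula for $(f\circ\varphi)^{(n)}$ reduces to the term containing $\varphi^{(n)}$. Asensio, Jord\'a and Kalmes \cite{ajk} recover the theorem from a characterization of weighted composition operators, expressed through the multivariate version of that formula.

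Our observation is that $f$ need not be prepared at all. If $C_\varphi$ acts on $S(\R)$, then $f\circ\varphi$ and $\varphi\cdot(f\circ\varphi)$ are Schwartz functions, and the quotient rule, with denominators cleared, gives
$$
\varphi^{(n)}\cdot(f\circ\varphi)^{n+1}\in S(\R)\qquad\text{for every } f\in S(\R).
$$
Only the values of $f$ appear here. Both conditions therefore follow from a single lemma on boundedness, in which positivity takes the place of disjoint supports. The proof, given in Section 2, uses no closed graph or Baire argument, no bump functions, no subsequences and no explicit formula for higher derivatives. It works equally in several variables. Sections 3 and 4 are complements, with short proofs of Theorems 3.3, 4.9 and 4.10 of \cite{gj} (numbered as in the arXiv version). The other results of that paper on closed range are not revisited.

We write $S(\R)$ for the space of smooth $f:\R\to\R$ such that
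$$
\|f\|_n:=\max_{0\le j\le n}\ \sup_{x\in\R}\,(1+|x|)^n|f^{(j)}(x)|<\infty,\qquad n\in\N .
$$
It is complete, and it is stable under products, differentiation and multiplication by $x$. From $1+|x+y|\le(1+|x|)(1+|y|)$ we get
\begin{equation}\label{transl}
\|f(\cdot-y)\|_n\le(1+|y|)^n\|f\|_n,\qquad y\in\R .
\end{equation}
Complex valued functions are handled by taking real and imaginary parts.

\section{The characterization of symbols.}

\begin{definition}
Let $\varphi\in C^\infty(\R)$ and put $w:=2+|\varphi|$. As in \cite{gj}, we call $\varphi$ a {\em symbol} when $C_\varphi(S(\R))\subset S(\R)$. We call a function $u:\R\to\R$ {\em moderate} (with respect to $\varphi$) when $|u|\le w^p$ on $\R$ for some $p\in\N$.
\end{definition}

Since $w\ge2$, constants are moderate, and so are sums and products of moderate functions.

For $\varphi(x)=x$, the following lemma is the classical fact behind the description of the multipliers of $S(\R)$ (see \cite{horvath}). The series in its proof is modelled on those of \cite{gj}, with Gaussians instead of bumps. No regularity is required of $u$.

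\begin{lemma}\label{lemma}
A function $u:\R\to\R$ is moderate provided that $u\cdot(f\circ\varphi)$ is bounded for every $f\in S(\R)$.
\end{lemma}

\begin{proof}
Suppose that $u$ is not moderate. For each $j\in\N$ choose any point $x_j$ with $|u(x_j)|>w(x_j)^{2j}$. Put $\gamma(y):=e^{-y^2}$ and
$$
f(y):=\sum_{j=1}^\infty w(x_j)^{-j}\,\gamma\big(y-\varphi(x_j)\big).
$$
By (\ref{transl}), for $j\ge n$ the norm $\|\cdot\|_n$ of the $j$-th term is at most $w(x_j)^{n-j}\|\gamma\|_n\le2^{n-j}\|\gamma\|_n$. Hence $f\in S(\R)$. All terms are positive, so
$$
|u(x_j)|\,f(\varphi(x_j))\ge|u(x_j)|\,w(x_j)^{-j}>2^j,
$$
and $u\cdot(f\circ\varphi)$ is unbounded.
\end{proof}

\begin{theo}[Galbis and Jord\'a]\label{main}
For $\varphi\in C^\infty(\R)$ to be a symbol it is necessary and sufficient that
\begin{itemize}
\item[(i)] each $j\in\N_0$ admits $C,p>0$ with $|\varphi^{(j)}|\le C(1+|\varphi|^2)^p$ on $\R$, and
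\item[(ii)] for some $k>0$, one has $|\varphi(x)|\ge|x|^{1/k}$ whenever $|x|\ge k$.
\end{itemize}
In this case $C_\varphi:S(\R)\to S(\R)$ is continuous.
\end{theo}

\begin{proof}
The conditions say that the functions $\varphi^{(j)}$ and $x$ are moderate. For (i) this follows from $w/3\le1+|\varphi|^2\le w^2$. Condition (ii) gives $|x|\le k+|\varphi(x)|^k$ on $\R$. Conversely, if $|x|\le w(x)^p$, then for $|x|\ge4^p$ we have $|\varphi(x)|\ge2$ and hence $|x|\le|\varphi(x)|^{2p}$, so (ii) holds with $k=4^p$.

\medskip
{\em Necessity.} Let $\varphi$ be a symbol. Take any $f\in S(\R)$ and put
$$
g:=f\circ\varphi\in S(\R),\qquad g_n:=\varphi^{(n)}g^{\,n+1}\quad(n\in\N_0).
$$
The function $g_0=\varphi g$ belongs to $S(\R)$, being the image of $y\mapsto yf(y)$ under $C_\varphi$. Differentiating $g_n$ and multiplying by $g$ we find
\begin{equation}\label{quot}
g_{n+1}=g\,g_n'-(n+1)\,g'g_n ,
\end{equation}
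so $g_n\in S(\R)$ for all $n$ by induction. In particular
$$
|x|\,|f\circ\varphi|=|xg|\qquad\text{and}\qquad|\varphi^{(n)}|^{\frac1{n+1}}\,|f\circ\varphi|=|g_n|^{\frac1{n+1}}
$$
are bounded. As $f$ was arbitrary, Lemma \ref{lemma} shows that $x$ and $|\varphi^{(n)}|^{\frac1{n+1}}$ are moderate. Hence so is $\varphi^{(n)}$.

\medskip
{\em Sufficiency.} This is the usual direct estimate. Let $f\in S(\R)$ and $m,n\in\N_0$. The chain and product rules give, by induction on $n$,
\begin{equation}\label{chain}
x^m(f\circ\varphi)^{(n)}=\sum_{\ell=0}^n u_\ell\cdot(f^{(\ell)}\circ\varphi),
\end{equation}
where the $u_\ell$ are polynomials in $x,\varphi',\dots,\varphi^{(n)}$ that do not depend on $f$. They are moderate, say $|u_\ell|\le w^p$ with $p\ge n$. Then (\ref{chain}) is bounded in absolute value by $(n+1)2^p\|f\|_p$. Thus $f\circ\varphi\in S(\R)$ and $C_\varphi$ is continuous.
\end{proof}

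\begin{remark}
The same proof gives the version in several variables (compare \cite[Remark 2.4]{gj}). A smooth map $\varphi=(\varphi_1,\dots,\varphi_q):\R^d\to\R^q$ satisfies $C_\varphi(S(\R^q))\subset S(\R^d)$ if and only if $|x|$ and each $|\partial^\alpha\varphi_i|$ are bounded by powers of $2+|\varphi|$. In Lemma \ref{lemma} one takes $\gamma(y)=e^{-|y|^2}$. For fixed $i$, the functions $g_\alpha:=g^{|\alpha|+1}\partial^\alpha\varphi_i$ satisfy $g_0=C_\varphi(y_if)$, and (\ref{quot}) becomes
$$
g_{\alpha+e_k}=g\,\partial_kg_\alpha-(|\alpha|+1)(\partial_kg)\,g_\alpha .
$$
In (\ref{chain}) one uses multi-indices. Nothing else changes.
\end{remark}

\begin{example}
Neither condition implies the other. The function $x+\sin(e^x)$ satisfies (ii) but not (i), and $\varphi(x)=\log(1+x^2)$ satisfies (i) but not (ii). For the latter, $C_\varphi$ maps each translate of $\gamma$ into $S(\R)$, so a finite sum would not do in Lemma \ref{lemma}.
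\end{example}

\section{Non-compactness of composition operators}

A linear map between locally convex spaces is {\em compact} when it sends some neighbourhood of zero to a relatively compact set. As in \cite{gj}, we localize to an open interval $J$ on which $\varphi'$ does not vanish. There we invert $\varphi$, which makes estimates of derivatives unnecessary.

Let $K\subset J$ be a compact interval of positive length, and let $\D(K)$ be the Fr\'echet space of smooth functions supported in $K$. For $g\in\D(K)$ define
\begin{equation}\label{R}
Rg:=g\circ(\varphi|_J)^{-1}\ \text{ on }\varphi(J),\qquad Rg:=0\ \text{ elsewhere}.
\end{equation}
Since $\varphi|_J$ is a diffeomorphism onto an open interval, $R:\D(K)\to\D(\varphi(K))$ is linear and continuous. Moreover $(Rg)\circ\varphi=g$ on $J$.

\begin{theo}[{\cite[Theorem 3.3]{gj}}]
Suppose that $\D(\R)\subset X\subset C^\infty(\R)$, where $X$ is locally convex and both inclusions are continuous. If $\varphi\in C^\infty(\R)$ is not constant and $C_\varphi(X)\subset X$, then $C_\varphi$ is not a compact operator on $X$. This applies to $X=S(\R)$ and every symbol.
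\end{theo}

\begin{proof}
As $\varphi$ is not constant, we can choose $J$ and $K$ as above. The inclusion of $\D(K)$ in $C^\infty(J)$ factors as
$$
\D(K)\xrightarrow{\ R\ }X\xrightarrow{\ C_\varphi\ }X\xrightarrow{\ f\mapsto f|_J\ }C^\infty(J),
$$
and the outer maps are continuous. If $C_\varphi$ were compact, this inclusion would be compact. But $\D(K)$ is a closed topological subspace of $C^\infty(J)$, so it would be locally compact, hence finite dimensional by Riesz's theorem \cite[Theorem 1.22]{rudin}. This is false. Finally, symbols are not constant, by condition (ii).
\end{proof}

\section{Composition operators with closed range}

Let $O_M$ be the space of smooth functions on $\R$ whose derivatives of all orders $j\geq 0$ grow at most polynomially. For a closed half-line $I$, the space $S(I)$ is defined like $S(\R)$, with suprema taken over $I$. We write $M_F$ for multiplication by $F$.

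The next statement contains Theorems 4.9 and 4.10 of \cite{gj}. The proofs there use the extension theorems of Whitney and Seeley--Mityagin and a characterization of multipliers with closed range. We instead test a norm inequality on translates of one bump function. This is the device of \cite[Lemma 1]{dn}, applied to the inverse of $C_\varphi$.

\begin{theo}
Let $\varphi$ be a symbol with $\varphi(\R)=\R$ whose critical points form a bounded set. If $C_\varphi(S(\R))$ is closed in $S(\R)$, then:
\begin{itemize}
\item[(a)] $\varphi\in O_M$, and there are $c,T>0$ with $|\varphi'(x)|\ge c(1+x^2)^{-T}$ for all large $|x|$.
\item[(b)] If $a$ is large and $I=[a,\infty)$ or $I=(-\infty,-a]$, the maps $M_{\varphi'}:S(I)\to S(I)$ and $C_\varphi:S(\varphi(I))\to S(I)$ are well defined, continuous and bijective.
\end{itemize}
\end{theo}

\begin{proof}
(a) Since $\varphi$ is onto, $C_\varphi$ is injective. A continuous linear bijection between Fr\'echet spaces has a continuous inverse \cite[Corollary 2.12]{rudin}, so there are $C>0$ and $m\in\N$ with
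\begin{equation}\label{below}
\|f\|_1\le C\|f\circ\varphi\|_m,\qquad f\in S(\R).
\end{equation}
By (ii) and surjectivity, the limits of $\varphi$ at $\pm\infty$ are infinite and of opposite signs. Also, $\varphi$ is strictly monotone near each end of $\R$. Hence there is $r>0$ such that, for $|x|>r$, we have $\varphi'(x)\ne0$ and the value $\varphi(x)$ is taken only at $x$.

Fix $\rho\in\D([-1,1])$ with $\rho(0)=\rho'(0)=1$. Given $x$ with $|x|>r+1$, let $J$ be the component of $\R\setminus[-r,r]$ containing $K:=[x-1,x+1]$. Put $g:=\rho(\cdot-x)$ and $f:=Rg$, as in (\ref{R}). Then $f\circ\varphi=g$ on all of $\R$, because $\varphi^{-1}(\varphi(J))=J$. In particular $f(\varphi(x))=1$ and $f'(\varphi(x))=1/\varphi'(x)$. From (\ref{below}) and (\ref{transl}) we obtain
$$
\max\Big\{1+|\varphi(x)|,\ \frac1{|\varphi'(x)|}\Big\}\le\|f\|_1\le C\|\rho\|_m(1+|x|)^m .
$$
This gives the lower bound for $|\varphi'|$ and shows that $\varphi$ grows at most polynomially. By (i), so do its derivatives.

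(b) Let $a>r+1$. By the bounds just proved, $\varphi'$, $1/\varphi'$ and all their derivatives grow at most polynomially on $I$. Hence $M_{\varphi'}$ is an automorphism of $S(I)$, and $Lg:=g'/\varphi'$ defines an operator on $S(I)$. The map $C_\varphi:S(\varphi(I))\to S(I)$ is clearly injective, and it is well defined and continuous by (\ref{chain}) restricted to $I$.

Given $g\in S(I)$, the function $f:=g\circ(\varphi|_I)^{-1}$ is smooth on $\varphi(I)$ and satisfies $f^{(n)}\circ\varphi=L^ng\in S(I)$ for all $n\in\N_0$. Since $\varphi$ grows at most polynomially, $(1+|\varphi|)^p\,|f^{(n)}\circ\varphi|$ is bounded on $I$ for all $p$ and $n$. Thus $f\in S(\varphi(I))$ and $C_\varphi f=g$.
\end{proof}

\end{document}
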